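\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}

\title{Knotted balls and spheres with asymptotically fewest vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed $3$-manifold with $N$ tetrahedra and a knot in its $1$-skeleton can be retriangulated with $O(\sqrt N)$ vertices, so that the knot has only three edges. For every knot, this determines the least possible number of vertices up to an absolute constant factor. For the sum of $t$ trefoils the answer is $\Theta(\sqrt t)$. We also show:
\begin{compactenum}[\rm (1)]
\item On some $3$-balls and $3$-spheres with $n$ vertices, every discrete Morse function has $\Omega(n^2)$ critical faces. (This is optimal.)
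\item Non-evasive $3$-balls are locally constructible and have no knotted spanning edge.
\item Shellable evasive $d$-balls exist for all $d\ge3$.
\end{compactenum}
Items (2) and (3) answer three questions of Benedetti and Lutz.
\end{abstract}

\section{Introduction}

\textsc{Short knots} are the classical reason for a triangulated $3$-ball not to be collapsible \cite{Bing}, or for a $3$-sphere not to be shellable or locally constructible \cite{Lick,HZ,BZ}. Benedetti and Lutz \cite{BL} studied how few vertices such examples need. They realized the sum of $t=1,2,3$ trefoils on three edges in spheres with $13$, $16$ and $18$ vertices. From these they obtained a non-collapsible $15$-vertex ball and an $18$-vertex sphere that is not locally constructible.

For general $t$, Ibarra, Mathews, Purcell and Spreer \cite{IMPS} placed the $t$-fold trefoil on four edges of a sphere with $O(t)$ tetrahedra, which is the optimal order. Their spheres also have order $t$ vertices, and we know of no earlier sublinear bound. However, $n$ vertices can carry about $n^2/2$ tetrahedra. Can all of this room be filled with knotting?

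The answer is yes, for every knot and in every $3$-manifold. For a knot $K$ in $S^3$, let $N(K)$ be the least number of tetrahedra of a triangulation having $K$ in its $1$-skeleton. Let $n(K)$ be the least number of vertices of a triangulation having $K$ on three edges.

\begin{mainthm}\label{main1}
There is an absolute constant $C$ with the following property. Let $M$ be a closed connected $3$-manifold triangulated with $N$ tetrahedra, and let $K$ be a cycle in its $1$-skeleton. Then the pair $(M,K)$ has a triangulation with at most $C\sqrt N$ vertices in which $K$ has three edges. In particular, every knot in $S^3$ satisfies
\[
\sqrt{2N(K)}\ \le\ n(K)\ \le\ C\sqrt{N(K)}.
\]
\end{mainthm}

The proof threads almost all vertices onto $O(\sqrt N)$ paths, and then zips these paths together into boundedly many. The zipped part resembles the join of two paths, which is also the source of quadratically many faces in the spheres of Nevo, Santos and Wilson \cite{NSW}. The difficulty is to avoid double edges. We treat this as a scheduling problem, and solve it by adapting the iterated use of the Local Lemma that Leighton, Maggs and Rao \cite{LMR} introduced for packet routing.

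\medskip
\textsc{Discrete Morse theory} measures how far a ball is from being collapsible. The spheres of \cite{IMPS} force a number of critical faces that is linear in the number of vertices. We reach the largest possible order.

\begin{mainthm}\label{main2}
\begin{compactenum}[\rm (i)]
\item A non-trivial knot with $x$ crossings is realized by three edges of a $3$-sphere, and by a spanning edge of a $3$-ball, with $O(\sqrt x)$ vertices. For the sum of $t$ trefoils, the least number of vertices is $\Theta(\sqrt t)$ in both cases.
\item Fix $d\ge3$. For large $n$, there are PL $d$-spheres and $d$-balls with at most $n$ vertices on which every discrete Morse function has $\Omega(n^{2\lfloor (d+1)/4\rfloor})$ critical faces. This order is optimal if $d\equiv0,3\pmod 4$.
\end{compactenum}
\end{mainthm}

Our constants are very large. These theorems settle the order of growth, but they do not lower the numbers $15$ and $18$ of \cite{BL}.

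\medskip
\textsc{Evasiveness} is the other theme of \cite{BL}, where a collapsible evasive $3$-ball with $12$ vertices is given. Durhuus and Pavelka \cite{DP} found one with $11$ vertices, and Benedetti and Menara \cite{BM} verified by computer that some constructible $3$-ball is evasive. We strengthen `constructible' to `shellable', and we locate non-evasiveness within the known hierarchy. Here LC stands for `locally constructible'.

\begin{mainthm}\label{main3}
For every $d\ge3$, some shellable $d$-ball is evasive. For $3$-balls,
\[
\{\text{vertex-decomposable}\}\subsetneq\{\text{non-evasive}\}\subsetneq\{\text{LC}\}\subsetneq\{\text{collapsible}\},
\]
and no non-evasive $3$-ball has a knotted spanning edge.
\end{mainthm}

The middle inclusion is new; the outer two are in \cite{BL,BZ}. It fails for $d\ge4$, since the cone over a non-LC ball is non-evasive and not LC \cite[Prop.~3.25]{BZ}.

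\section{Background}

Triangulations are simplicial complexes. `Bounded' means bounded by an absolute constant, and the degree of a vertex is its number of neighbors.

\subsection{Combinatorial properties}

We use the terminology of \cite{BL}. A complex is \emph{non-evasive} if it is a point, or if some vertex has non-evasive link and deletion. Non-evasive complexes are collapsible. A $3$-ball $B$ is LC if and only if $B-\Delta$ collapses onto $\partial B$ for some tetrahedron $\Delta$ \cite[Section~3]{BZ}. Shellable balls are LC \cite{BZ}, and stellar subdivisions preserve shellability \cite{BrM}.

\subsection{Local moves}

Besides stellar subdivisions, we apply three moves to triangulated closed $3$-manifolds.
\begin{compactitem}
\item \emph{Splitting.} If $D\subset\link(v)$ is a disc, replace $v*D$ by $(u*D)\cup(uv*\partial D)$, where $u$ is new. The link of the edge $uv$ is $\partial D$, and we say that $v$ is split along $\partial D$.
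\item \emph{Page move.} Let $e$ be an edge and $\ell$ a path in $\link(e)$. Let $\Pi$, the \emph{page}, be a triangulated disc bounded by $\ell$ and a second path $U$, such that every face of $\Pi$ outside $\ell$ contains a new vertex. Replace $e*\ell$ by $(e*U)\cup(\partial e*\Pi)$. These two balls are complementary in the sphere $\partial(e*\Pi)$. In $\link(e)$, the path $\ell$ is replaced by $U$.
\item \emph{Contraction.} If $\link(u)\cap\link(u')=\link(uu')$, contract $u'$ into $u$ \cite{DEGN}. This replaces the star of $u'$ by $u*\del(u,\link(u'))$.
\end{compactitem}
Each move exchanges a $3$-ball for another one with the same boundary. So it preserves the pair $(M,K)$, as long as no vertex or edge of $K$ is interior to the ball removed. This will always be the case.

\begin{thm}[Whitney, Tutte, Thomassen; see \cite{Tho}]\label{ham}
If every $3$-cycle of a triangulated $2$-sphere bounds a triangle, then each edge lies on a Hamiltonian cycle.
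\end{thm}

The hypothesis holds for barycentric subdivisions. It still holds if one edge is left unsubdivided, because the common neighbors of its endpoints are then the barycenters of its two triangles.

\subsection{Discrete Morse functions and knot complements}

We identify discrete Morse functions with acyclic matchings \cite{Forman}. The next lemma is the argument behind the obstructions in \cite{Lick,BZ,Ben}.

\begin{lemma}\label{dual}
Let $S$ be a PL $d$-sphere with an acyclic matching, and let $L$ be a subcomplex. Then $S-L$ is homotopy equivalent to a cell complex with one $(d-i)$-cell for each $i$-face outside $L$ that is critical or matched with a face of $L$.
\end{lemma}

\begin{proof}
The dual cells of the faces outside $L$ form a regular cell complex, which is a deformation retract of $S-L$. The matching restricts to an acyclic matching on it. Apply Forman's theorem \cite{Forman}.
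\end{proof}

\subsection{Probabilistic tools}

We need two standard facts \cite{AS,McD}.
\begin{compactitem}
\item \emph{Bounded differences.} If $X$ is a function of independent variables, and changing the $a$-th variable changes $X$ by at most $c_a$, then $\Pr(X\ge \mathbb EX+z)\le\exp(-2z^2/\sum c_a^2)$.
\item \emph{Local Lemma.} Suppose each of finitely many events has probability at most $p$ and shares variables with at most $q$ others. If $\mathrm ep(q+1)\le1$, all of them can be avoided.
\end{compactitem}

\section{A normal form}

Let $M,K,N$ be as in Main Theorem~\ref{main1}, and put $m=\lceil\sqrt N\rceil$. We first arrange almost all vertices on $O(m)$ cycles of length $O(m)$.

\begin{prop}\label{normal}
The pair $(M,K)$ has a triangulation with an edge $gc$ and disjoint edges $a_1b_1,\dots,a_hb_h$ in $\link(gc)$, where $h=O(m)$, such that the following holds for $C_y=\link(a_yb_y)$.
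\begin{compactenum}[\rm (i)]
\item $K$ is a $3$-cycle through $c$ that avoids $g$ and all $a_y,b_y$.
\item The vertices $c,g,a_y,b_y$ have degree $O(m)$. All others have bounded degree.
\item Apart from each other, $a_y$ and $b_y$ are adjacent only to vertices of $C_y$. The cycles $C_y$ avoid all $a_{y'},b_{y'}$, and pairwise meet only in $gc$.
\item Every vertex adjacent to neither $c$ nor $g$ lies on some $C_y$.
\end{compactenum}
\end{prop}

\begin{proof}
\emph{Step 1: one ball.} After a barycentric subdivision, $K$ has at least six edges. Choose an edge $v_1v_2$ of $K$ and a spanning tree containing all other edges of $K$. Gluing the dual $3$-cells along the $2$-cells dual to the tree edges gives a ball $B$. The manifold $M$ arises from $B$ by identifications on $\Sigma=\partial B$.

The image $Y_0$ of $\Sigma$ consists of the remaining dual cells. Its vertices have degree four, lie in at most six polygons, and have at most four preimages. Triangulate each polygon by a zigzag of diagonals. Then $Y_0$ is simplicial, and both $Y_0$ and $\Sigma$ have bounded degrees. The sphere $\Sigma$ has $\Theta(N)$ triangles, and at least $m$.

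Let $v$ be the barycenter of a tetrahedron containing $v_1v_2$, and isotope $K$ by replacing $v_1v_2$ with the path $v_1vv_2$. Now $K$ is the image of an arc in $B$ joining two preimages $p,q$ of $v$. These are distinct, because $K$ does not lie in one tetrahedron. The arc is unknotted, since it crosses each dual $3$-cell that it enters along two radii. So we may identify $B$ with a cone $c*\Sigma$ in such a way that the arc is $pcq$.

\smallskip
\emph{Step 2: $O(m)$ balls.} Cut a spanning tree of the cubic dual graph of $\Sigma$ into $h=O(m)$ subtrees, each with between $m$ and $3m$ vertices. From the graph of $\Sigma$, delete the edges dual to the edges of these subtrees. Then repeatedly delete leaves other than $p,q$. We obtain a connected graph $\Gamma\subset\Sigma$ with $h$ faces, each made of at most $3m$ triangles.

Call $p$, $q$ and the vertices of degree at least three the \emph{nodes} of $\Gamma$. They cut $\Gamma$ into \emph{branches}. By Euler's formula there are $O(m)$ nodes and branches. Add to $Y_0$ the edges $cx$, for all nodes $x$, and the \emph{walls} $c*\beta$, for all branches $\beta$. Put a midpoint on each edge $cx$ except $cp$. The graph is now simple, and $K$ has three edges.

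Triangulate each wall as follows. Insert a ring of new vertices, with one vertex joined to each corner and one joined to both ends of each side. Fill the ring with a zigzag. The result is a simplicial $2$-complex $Y$, in which $c$ has degree $O(m)$ and all other vertices have bounded degree.

Cutting $M$ along $Y$ gives $h$ balls, the cones over the faces of $\Gamma$. The boundary $\Sigma_y$ of the $y$-th ball consists of $O(m)$ triangles, each mapped homeomorphically to a triangle of $Y$. It contains exactly one preimage of $c$.

\smallskip
\emph{Step 3: filling the balls.} Mark all preimages of $c$. For each other vertex of $Y$, mark exactly one preimage in the disjoint union of the $\Sigma_y$. Fill $\Sigma_y$ with a cone $z_y*\Sigma_y$. Subdivide $z_y*s$ stellarly by a new vertex $\hat s$, first for all triangles $s$ of $\Sigma_y$, then for all edges, and then for all unmarked vertices.

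This triangulation of $M$ is simplicial. Indeed, a face containing $z_y$ is a cone over a face of the barycentric subdivision of $\Sigma_y$, with a marked vertex $s$ in the role of $\hat s$. Any other face outside $Y$ consists of vertices $\hat s_1,\dots,\hat s_r$, with $s_1\subset\dots\subset s_r$, and a possibly empty face of $s_1$. Both kinds are determined by their vertices, because $s_1$ is embedded in $Y$ and no vertex of $Y$ has two marked preimages in $\Sigma_y$.

The $z_y$ are pairwise non-adjacent, and all are adjacent to $c$. They and $c$ have degree $O(m)$. Every other vertex has bounded degree and is adjacent to exactly one $z_y$.

\smallskip
\emph{Step 4: splitting.} Subdivide $c*s$ stellarly for all triangles $s$ of $\link(c)$, and then for all its edges. The link becomes its barycentric subdivision. Each new vertex is adjacent to $c$ and to at most one $z_y$. Using Theorem~\ref{ham}, split $c$ along a Hamiltonian cycle of its link, creating an edge $gc$. This edge lies in $\link(z_y)$ for every $y$.

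In the same way, subdivide each $\link(z_y)$ barycentrically, leaving $gc$ unsubdivided. Split $z_y$ into an edge $a_yb_y$ along a Hamiltonian cycle $C_y$ through $gc$. These operations remove no edge of $K$. They multiply degrees by bounded factors and create only vertices of bounded degree, apart from $g,a_y,b_y$. Properties (i)--(iv) follow.
\end{proof}

\section{A scheduling lemma}

The following is a two-dimensional variant of the theorem of Leighton, Maggs and Rao \cite{LMR}. The scheme of random delays on shrinking scales is theirs.

\begin{lemma}\label{schedule}
For every $D\ge1$ there is a $C'$ with the following property. Let $H$ be a directed graph with at most $Dm^2$ arcs, each vertex lying in at most $D$ of them. Suppose the vertices are partitioned into sequences of length at most $Dm$, and that no arc has both ends in one sequence. Then there is a map $\lambda\colon V(H)\to\{1,\dots,C'm\}$ such that
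\begin{compactenum}[\rm (i)]
\item along each sequence, $\lambda$ increases by $1$, $2$ or $3$ at every step;
\item for all $i,i'$, at most $C'$ arcs $(s,s')$ have $\lambda(s)=i$ and $\lambda(s')=i'$.
\end{compactenum}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $D$. A real function $f$ on $V(H)$ sends each arc $(s,s')$ to the point $(f(s),f(s'))$. Say that $f$ has \emph{density $\rho$ at scale $\ell$} if every half-open axis-parallel square of side $\ell$ receives at most $\rho\ell^2$ arcs.

\smallskip
\emph{Claim.} Let $\ell\ge\ell_*(D)$, and let $f$ have density $\rho\le2D$ at scale $\ell$. Then there is a function $\xi\colon V(H)\to[0,\ell]$, changing by at most $2\ell^{-0.1}$ at each step of each sequence, such that $f+\xi$ has density $\rho+\ell^{-0.1}$ at scale $\ell^{0.9}$.

\smallskip
Put $L=\lceil\ell^{1.1}\rceil$. For each sequence separately, take independent uniform variables $\theta_0,\theta_1,\ldots\in\mathbb R/\mathbb Z$. At the vertex with index $aL+r$, where $0\le r<L$, set
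\[
\xi=2\ell\,\Bigl\|\,\theta_a+\tfrac rL\{\theta_{a+1}-\theta_a\}\Bigr\|.
\]
Here $\{\cdot\}$ is the representative in $[0,1)$, and $\|\cdot\|$ is the distance to $\mathbb Z$. Consecutive values differ by at most $2\ell/L$. Since $\theta_a$ is independent of $\theta_{a+1}-\theta_a$, each value is uniform in $[0,\ell]$. The ends of an arc lie in different sequences, so its point is displaced by a uniform vector in $[0,\ell]^2$.

Let $Q$ be a square of side $\ell^{0.9}+1$ with integral lower left corner. Let $X_Q$ be the number of arcs that $f+\xi$ sends to $Q$. Then
\[
\mathbb EX_Q=\ell^{-2}\int_Q\#\{\text{arcs sent by $f$ to }z-[0,\ell)^2\}\,dz\ \le\ \rho\,(\ell^{0.9}+1)^2 .
\]
Only the $O(\ell^2)$ arcs sent by $f$ to $Q-[0,\ell]^2$ can contribute. Each of them depends on at most four variables, and each variable affects at most $2DL$ arcs. In the bounded differences inequality we thus have $\sum c_a^2=O(\ell^{3.1})$.

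The event $X_Q>(\rho+\ell^{-0.1})\ell^{1.8}$ requires a deviation of at least $\ell^{1.7}/2$. So it has probability $\exp(-\Omega(\ell^{0.3}))$. Each arc can reach $O(\ell^2)$ squares $Q$, so this event shares variables with $O(\ell^2\cdot L\cdot\ell^2)$ others. For large $\ell$, the Local Lemma avoids all these events. Every half-open square of side $\ell^{0.9}$ lies in some $Q$, and the claim follows.

\smallskip
Start with the function that has value $2i$ at the $i$-th vertex of each sequence. It has density $D$ at scale $m$. Apply the claim at the scales $\ell_0=m$, $\ell_{i+1}=\ell_i^{0.9}$, as long as $\ell_i\ge\ell_*$. If $\ell_*$ is large, then $\ell_i^{-0.1}$ at least doubles at each step. Over the scales used, we get $\sum\ell_i^{-0.1}\le\frac12$ and $\sum\ell_i\le2m$.

The final function $f$ has values in $[0,(2D+2)m]$ and increments in $[1,3]$. It has density $2D$ at a scale between $1$ and $\ell_*$. Take $\lambda=\lfloor f\rfloor+1$.
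\end{proof}

\section{The zipper}

The move that saves vertices is the following.

\begin{lemma}\label{zip}
Let $F\subset\link(v)$ be a disc with pairwise disjoint boundary edges $e_1,\dots,e_h$. Let $u_1,\dots,u_h\notin F$ be distinct vertices such that each $vu_y*e_y$ is a tetrahedron. Suppose that
\begin{compactenum}[\rm (i)]
\item the $u_y$ are pairwise non-adjacent, and no two have a common neighbor other than $v$;
\item the only neighbors of $u_y$ in $F$ are the ends of $e_y$.
\end{compactenum}
Remove the tetrahedra of $v*F$ and the tetrahedra $vu_y*e_y$. Identify all $u_y$ to one vertex $u$. Add $u*F$, and add $vu*e$ for all boundary edges $e$ of $F$ other than the $e_y$. The result is a triangulation of the same manifold.
\end{lemma}

\begin{proof}
Split $v$ using the disc $F\cup\bigcup_y(u_y*e_y)$, and call the new vertex $u$. The link of the edge $uu_y$ is the boundary of the triangle $v*e_y$. Now contract $u_1,\dots,u_h$ into $u$, one at a time. By (i) and (ii), the common neighbors of $u$ and $u_y$ at each stage are just the three vertices of $v*e_y$. This triangle is not in $\link(u_y)$, since the splitting removed $vu_y*e_y$. So each contraction is allowed, and the outcome is the complex described.
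\end{proof}

Since $u*F$ takes the place of $v*F$, the move can be repeated along $h$ paths. We now build these paths.

\subsection{Colors and rows}

Start from the triangulation of Proposition~\ref{normal}. Call $c$, $g$ and their neighbors \emph{fixed}, and all other vertices \emph{free}. There are $O(m)$ fixed vertices, including those of $K$. The fixed vertices other than $c,g,a_y,b_y$ will be called \emph{ordinary}; they have bounded degree. Color the free vertices properly with a bounded number of colors.

Let $\ell_y$ be the path $C_y-\{c,g\}$, starting next to $c$. By page moves at $a_yb_y$, with fans as pages, replace each edge of $\ell_y$ by a path with three new interior vertices. These are free, and receive three new colors $\alpha,\beta,\gamma$, in this order. We keep the name $\ell_y$. Number all the colors $1,\dots,k$, and define
\[
\pi(\alpha)=\beta,\quad\pi(\beta)=\gamma,\quad\pi(\gamma)=\alpha,\quad\pi(j)=\alpha\ \text{ for all other colors }j.
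\]
Note that $\pi(j)\ne j$ and $\pi(\pi(j))\ne j$ for all $j$. The free vertices of $\ell_y$ form \emph{row} $y$. Every free vertex is in exactly one row.

Next we make three modifications, all of whose new vertices are fixed.
\begin{compactenum}[(1)]
\item Subdivide $a_yb_y$ into $k$ edges $e_{y,1},\dots,e_{y,k}$. Subdivide $gc$ into a path $g=c_0,c_1,\dots,c_k=c$.
\item For each $j$, the link of $c_{j-1}c_j$ contains the disjoint edges $e_{1,j},\dots,e_{h,j}$. By page moves, replace each of the $h$ arcs between them by a path of two edges; the page is the cone over the arc from a new vertex. Let $F_j$ be the cone from $c_{j-1}$ over the resulting link. It is a disc in $\link(c_j)$, and the $e_{y,j}$ are boundary edges of it.
\item The link of $e_{y,j}$ still contains the edge $c_{j-1}c_j$ and the path $\ell_y$. By page moves of the same kind, replace its arc from $c_j$ to the start of $\ell_y$, and its edge from the end of $\ell_y$ to $c_0$, by paths of two edges. Call the two new vertices the \emph{end posts} of $(y,j)$.
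\end{compactenum}
No tetrahedron contains two of the edges $c_{j-1}c_j$, or two of the edges $e_{y,j}$. So the moves within (2) do not interfere with each other. The same holds for those in (3) and for the page moves below, all of which leave the cones $c_j*F_j$ intact.

\subsection{The pages}

Fix $y$ and $j$. Let $w_0$ and $w_{r+1}$ be the end posts, and let $w_1,\dots,w_r$ be the vertices of color $\pi(j)$ on $\ell_y$, in order. We call all these vertices \emph{posts}. The vertices strictly between $w_i$ and $w_{i+1}$ form the $i$-th \emph{gap}. A gap has one, two or three vertices, at most one of which has color $j$.

To each gap we assign a \emph{triple} $s=(s^-,s^0,s^+)$ of vertices. The vertex $s^0$ is the vertex of color $j$ in the gap, if there is one. All other vertices of triples are new.

We shall replace the path $c_j,w_0,\ell_y,w_{r+1}$ in $\link(e_{y,j})$ by a path
\[
U_{y,j}=c_j,\ u_1,\ \dots,\ u_P,\ w_{r+1},
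\]
where $P$ does not depend on $y,j$. It runs through the triples in order, and each triple occupies three consecutive places. The remaining $u_i$ are new vertices called \emph{fillers}. All $u_i$ are free, have color $j$ and belong to row $y$. We say that $u_i$ has \emph{position} $i$. The page consists of the following triangles.
\begin{compactitem}
\item For the $i$-th gap, with triple $s$, pick a vertex $x$ in the gap, taking $x=s^0$ if possible. Join $s^-$ to the edges between $w_i$ and $x$. Join $s^+$ to the edges between $x$ and $w_{i+1}$. If $x\ne s^0$, add $xs^-s^0$ and $xs^0s^+$.
\item Join $w_i$ to the edges of $U_{y,j}$ between the triples of gaps $i-1$ and $i$. For $w_0$, use the edges between $c_j$ and the first triple. For $w_{r+1}$, use those between the last triple and $u_P$.
\end{compactitem}
This page is a chain of discs, pinched at the old vertices of color $j$. We perform one page move for each disc. Afterwards every free vertex lies on exactly one path $U_{y,j}$, and the following facts hold by construction.
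\begin{compactenum}[(A)]
\item Adjacent vertices of the same color are consecutive on some $U_{y,j}$.
\item Apart from its neighbors on $U_{y,j}$ and the ends of $e_{y,j}$, a filler is adjacent only to one post.
\item A vertex of color $\alpha$, $\beta$ or $\gamma$ has all its free neighbors in its own row. An end of $e_{y,j}$, or an end post of $(y,j)$, has all its free neighbors in row $y$.
\item The free neighbors of $c_j$ are the vertices of color $j$ and position $1$. The vertex $c_0$ and the vertices created in (2) have no free neighbors.
\end{compactenum}

\subsection{Choosing the positions}

Let $H$ be the graph on all triples in which two triples of different colors are joined if they contain adjacent vertices. This graph does not depend on the positions. It has $O(m^2)$ vertices and bounded degree, since each vertex of $\ell_y$ gains only boundedly many neighbors in triples from each of the $k$ pages. For the same reason, an ordinary vertex is adjacent to boundedly many triples, and conversely.

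The triples of each $(y,j)$ form a sequence of length $O(m)$. Apply Lemma~\ref{schedule} to $H$, with every edge directed both ways, to get $\lambda$. Say that two distinct triples $s,\tilde s$ \emph{conflict} if
\begin{compactenum}[(a)]
\item $\lambda(s)=\lambda(\tilde s)$, and they have neighbors $s',\tilde s'$ in $H$ with $|\lambda(s')-\lambda(\tilde s')|\le3$; or
\item they are adjacent to a common ordinary vertex.
\end{compactenum}
By Lemma~\ref{schedule}(ii), each triple conflicts with boundedly many others. So for some bounded $R$ there are labels $\sigma(s)\in\{0,\dots,R-1\}$ that differ on conflicting triples. Place the triple $s$ at the positions
\[
3R\lambda(s)+3\sigma(s)+\{0,1,2\},
\]
and take $P=3R(C'm+1)=O(m)$. The \emph{block} of position $i$ is $\lfloor i/3R\rfloor$. The triple $s$ lies in block $\lambda(s)$, so the triples of $U_{y,j}$ are disjoint and in the right order.

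Call two distinct free vertices \emph{twins} if they have the same color and position. Twins lie in different rows, and by (A) they are not adjacent.

\begin{lemma}\label{twins}
Let $u,u'$ be twins of color $j$. Let $w$ be a neighbor of $u$ and $w'$ a neighbor of $u'$, neither of color $j$. Then $w,w'$ are not twins, and they are distinct unless both equal $c_j$.
\end{lemma}

\begin{proof}
We first show:
\begin{quote}
$(*)$ Twins that both lie in triples cannot have free neighbors, of colors other than their own, in the same position.
\end{quote}
Suppose a vertex of the triple $s$ has a free neighbor $z$ of another color, in block $b$. Then $s$ has a neighbor $s'$ in $H$ with $\lambda(s')-3\le b\le\lambda(s')$. Indeed, if $z$ lies in a triple, take that triple. If $z$ is a filler, then by (B) our vertex is its post, and we take the triple following $z$. Hence, if $(*)$ failed, the triples of the two twins would conflict by (a). But equal positions force equal $\lambda$ and equal $\sigma$. This proves $(*)$.

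Now suppose that $w,w'$ are free of color $j'$, and are equal or twins. If $j'\ne\pi(j)$, then by (B) neither $u$ nor $u'$ is a filler, contradicting $(*)$. If $j'=\pi(j)$, then $j\ne\pi(j')$, so neither $w$ nor $w'$ is a filler. By $(*)$ they are not twins, so $w=w'$. This vertex has color $\alpha$, $\beta$ or $\gamma$ and free neighbors in two rows, contradicting (C).

Finally, suppose that $w=w'$ is fixed. By (C) and (D), it is $c_j$ or ordinary. If it is ordinary, then $u,u'$ lie in triples by (B). These triples conflict by (b), although they have the same label.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
For each color $j$, and for $i=1,\dots,P$ in turn, apply Lemma~\ref{zip} with $F=F_j$ and $e_y=e_{y,j}$ to the $h$ vertices of color $j$ and position $i$. The vertex $v$ is $c_j$ if $i=1$, and otherwise the vertex produced by the previous step.

The required tetrahedra are present, since different colors use different tetrahedra. Earlier steps have only identified twins, and added edges from the identified vertices to fixed ones. So hypothesis (i) follows from (A), (D) and Lemma~\ref{twins}. Hypothesis (ii) follows from (C) and (D). The splitting in Lemma~\ref{zip} removes only the edge $vc_{j-1}$, and only free vertices are contracted. Thus the pair $(M,K)$ is preserved.

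At the end there are $O(m)$ fixed vertices and $kP=O(m)$ others, and $K$ has three edges.

For the lower bound, a closed $3$-manifold with $n$ vertices has $f_3=f_1-f_0<n^2/2$ tetrahedra.
\end{proof}

\section{Many trefoils}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
(i) A knot diagram with $x$ crossings lies in the graph of a $2$-sphere with $O(x)$ triangles, in which no two crossings are adjacent. Suspend this sphere. Subdivide the edge from the north pole to each crossing, and reroute the overpass through the new vertex. This shows $N(K)=O(x)$, so $n(K)=O(\sqrt x)$ by Main Theorem~\ref{main1}. Deleting one vertex of the knotted triangle leaves a ball in which the opposite edge is a knotted spanning edge. Conversely, coning off the boundary of such a ball gives a knotted triangle at the cost of one vertex.

Let $K$ be a sum of $t$ trefoils, which has a diagram with $3t$ crossings. Let $\varepsilon$ be the rank one local system over $\mathbb F_3$ on $X=S^3-K$ in which a meridian acts by $-1$. The double branched cover has first homology $(\mathbb Z/3)^t$, so the double cover $\widetilde X$ of $X$ has first homology $\mathbb Z\oplus(\mathbb Z/3)^t$. Since $H_1(\widetilde X;\mathbb F_3)=H_1(X;\mathbb F_3)\oplus H_1(X;\varepsilon)$, we get
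\[
\dim H_1(X;\varepsilon)=t .
\]
By Lemma~\ref{dual} with the empty matching, any sphere containing $K$ has at least $t$ triangles. So it has $\Omega(\sqrt t)$ vertices.

(ii) Write $d=4k-1+r$ with $0\le r\le3$. Let $S$ be a $3$-sphere with $O(\sqrt t)$ vertices, hence $O(t)$ faces, that contains the $t$-fold trefoil $K$ on three edges. Let $S'$ be the join of $k$ copies of $S$ and the boundary of an $r$-simplex. This is a PL $d$-sphere with $O(\sqrt t)$ vertices.

Let $L\subset S'$ be the union of the $k$ subcomplexes obtained by replacing one factor $S$ by $K$. It has $O(t^{k-1})$ faces. A point of the join lies outside $L$ exactly when each copy of $S$ has positive weight and contributes a point outside $K$. So $S'-L$ is homotopy equivalent to $X^k$. By the K\"unneth formula, its $k$-th homology with coefficients in the product of the systems $\varepsilon$ has dimension at least $t^k$.

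By Lemma~\ref{dual}, every discrete Morse function on $S'$ has at least $t^k-O(t^{k-1})$ critical faces. Take $t$ to be a small multiple of $n^2$. For balls, remove a facet of $S'$; a matching on this ball is a matching on $S'$ with one more critical face.

By the Upper Bound Theorem \cite{Sta}, a $d$-sphere with $n$ vertices has $O(n^{\lceil d/2\rceil})$ faces, and by coning so does a $d$-ball. For $r\le1$ this exponent is $2k$.
\end{proof}

\section{Non-evasiveness and shellability}

We begin with a well-known property of planar complexes; compare \cite{AB}.

\begin{lemma}\label{planar}
If $A\subset U$ are acyclic subcomplexes of a triangulated $2$-sphere, then $U$ collapses onto $A$.
\end{lemma}

\begin{proof}
Suppose $U$ has triangles outside $A$, and let $z$ be the boundary of their sum modulo $2$. If $z$ were contained in $A$, it would bound in $A$, and $U$ would contain a non-zero $2$-cycle. So some edge of $z$ lies outside $A$. This edge is free; collapse it and repeat. When no triangles remain outside $A$, the rest consists of trees attached to $A$.
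\end{proof}

Let $B$ be a non-evasive $3$-ball. Reversing a deletion sequence gives an order $v_1,\dots,v_n$ of its vertices with the following property: for $i\ge2$, the subcomplex $L_i$ of $\link(v_i)$ induced by the earlier vertices is collapsible. Let $S=B\cup(v_{n+1}*\partial B)$, with $v_{n+1}$ last in the order.

\begin{thm}\label{NELC}
Every non-evasive $3$-ball is LC.
\end{thm}

\begin{proof}
Let $U_i$ be the subcomplex of $\link(v_i,S)$ induced by the later vertices. For $2\le i\le n$ it is acyclic, by Alexander duality. Choose a tetrahedron $\Delta$ of $B$ containing $v_1$, and remove the corresponding triangle from the sphere $U_1$, so that $U_1$ is acyclic too.

If $v_i\in\partial B$, let $A_i$ consist of the faces $\sigma\in U_i$ with $v_i*\sigma\in v_{n+1}*\partial B$. It is a cone with apex $v_{n+1}$, so $U_i$ collapses onto $A_i$ by Lemma~\ref{planar}. If $v_i$ is interior, $U_i$ collapses onto a vertex $w$.

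For $i=1,\dots,n$ in turn, join these collapses with $v_i$. If $v_i$ is interior, finish with the pair $(v_i,v_iw)$. Step $i$ removes exactly the interior faces of $B$, other than $\Delta$, whose earliest vertex is $v_i$. Hence $B-\Delta$ collapses onto $\partial B$.
\end{proof}

\begin{lemma}\label{onemax}
Let $K$ be a cycle in the graph of $S$ on which the vertex order has only one local maximum. Then $K$ is unknotted. In particular, $B$ has no knotted spanning edge.
\end{lemma}

\begin{proof}
Let $L_{n+1}$ be $\partial B$ minus a triangle. For each $i\ge2$, collapse $L_i$ onto a vertex $w_i$, chosen to be an earlier neighbor of $v_i$ on $K$ whenever there is one. This is possible by Lemma~\ref{planar}. Join these collapses with $v_i$, and match $v_i$ with $v_iw_i$. We get an acyclic matching on $S$ whose critical faces are $v_1$ and one tetrahedron.

All edges of $K$ but one are matched with vertices of $K$. By Lemma~\ref{dual}, $S-K$ is homotopy equivalent to a complex with one $0$-cell and one $1$-cell. So the knot group is cyclic, and $K$ is trivial. For the last statement, a spanning edge forms a $3$-cycle with $v_{n+1}$, and a $3$-cycle has one local maximum.
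\end{proof}

Hachimori and Ziegler \cite{HZ} showed that shellability is compatible with a knotted $4$-cycle. We place two such cycles on the same four vertices. A related use of two incompatible knots, as an obstruction to shellability, appears in \cite{BM}.

\begin{thm}\label{shev}
For every $d\ge3$ there is a shellable evasive $d$-ball.
\end{thm}

\begin{proof}
Consider a shellable $3$-ball with four marked boundary vertices $a,b,c,d'$. Suppose $a,b$ are not adjacent, and let $\gamma$ be a boundary arc from $a$ to $b$ that avoids the other two marks. We first explain how to create an interior edge $ab$ parallel to $\gamma$.

After stellar subdivisions of boundary faces and an isotopy of $\gamma$, this arc is an edge path properly embedded in a boundary disc $D$ containing no other mark. Let $\delta$ be an arc of $\partial D$ from $a$ to $b$. With new vertices $w,w',w''$, attach in turn
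\[
w*D,\qquad w'*(w*\delta),\qquad abww',\qquad w''*(abw\cup abw').
\]
Three of these are cones over boundary discs, and the tetrahedron $abww'$ is attached along two triangles. Since discs are shellable, the ball stays shellable. The marks stay on the boundary, and no other edge between marks is created or subdivided, provided the earlier ones are interior.

The added tetrahedra form a ball attached along $D$. In it, the edge $ab$ is parallel to $\gamma$ through the disc $abw\cup(w*\gamma)$. So, up to homeomorphism, we have pushed $\gamma$ slightly into the interior, above all edges created earlier.

Start with the barycentric subdivision of a tetrahedron, with its four corners marked. On its boundary, draw a $2$-bridge diagram of the trefoil with underpasses $ab,cd'$ and overpasses $ac,bd'$. A half-turn of the arc $cd'$, supported near this arc, gives a second trefoil diagram. It has the same underpasses, and overpasses $ad',bc$. Create the six edges in the order $ab,cd',ac,bd',ad',bc$. In the resulting shellable ball $B$, both $4$-cycles $abd'c$ and $abcd'$ are trefoils.

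An order has two local maxima on a $4$-cycle only if the two latest vertices are opposite. No pair is opposite in both of our cycles. So $B$ is evasive by Lemma~\ref{onemax}.

For $d>3$, take iterated suspensions of $B$, which are shellable balls. It remains to see that if the suspension of a complex $Z$ is non-evasive, then so is $Z$; compare \cite{Wel}. If the first vertex deleted is a pole, its link is $Z$. Otherwise it is a vertex $v$ of $Z$, and its link and deletion are the suspensions of $\link(v,Z)$ and $\del(v,Z)$. These two complexes are non-evasive by induction on the number of vertices, hence so is $Z$.
\end{proof}

Since shellable balls are LC, Theorem~\ref{shev} shows that the inclusion in Theorem~\ref{NELC} is strict. Together with Lemma~\ref{onemax}, this proves Main Theorem~\ref{main3}.

\section{Open problems}

We were not able to decide the following.
\begin{compactitem}
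\item Is there a non-collapsible $3$-ball with fewer than $15$ vertices, or a non-LC $3$-sphere with fewer than $18$?
\item If $K_t$ is the sum of $t$ equal trefoils, does $n(K_t)/\sqrt t$ converge?
\item For $d\equiv1,2\pmod4$, can an $n$-vertex $d$-sphere force $\Omega(n^{\lceil d/2\rceil})$ critical faces? Main Theorem~\ref{main2} misses this by a factor of $n$.
\item Can every closed connected PL $d$-manifold with $N$ facets be retriangulated with $O(N^{1/\lceil d/2\rceil})$ vertices? Main Theorem~\ref{main1} is the case $d=3$.
\end{compactitem}

\end{document}
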